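\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\hW}{\widehat W}
\newcommand{\hP}{\widehat\Pi}

\title{Sharp conditions for power tails of fixed points\\ of the smoothing transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $R=_d\sum_iA_iR_i+B$, where the real random variables $B,A_1,A_2,\ldots$ have an arbitrary joint law. Suppose that the weights are nonarithmetic, that $W=\sum_i|A_i|^\al$ has mean one and that $0<\E\sum_i|A_i|^\al\log|A_i|<\infty$. We prove that if $\E W\log^+W<\infty$, then for every nonconstant solution $t^\al\P[|R|>t]$ has a limit $K\in(0,\infty]$, and we find a moment condition equivalent to $K<\infty$. Under that moment condition, and for signed weights, we determine exactly when the tail is of order $t^{-\al}$: if and only if $\E W\log^+W<\infty$ for $\al<2$, if and only if $\E[W;W>t]=O(1/\log t)$ for $\al=2$, and always for $\al>2$. The lower bound extends to the critical case and to matrix weights.
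\end{abstract}

\section{Introduction}

Let $\A=(B,A_1,A_2,\ldots)$ be a sequence of real random variables with an arbitrary joint law. The number of nonzero weights $A_i$ may be random or infinite, and zero weights are omitted from all sums. The smoothing transform sends a probability measure $\mu$ on $\R$ to the law of
\[
S=\sum_iA_iR_i+B,
\]
where the $R_i$ are i.i.d.\ with law $\mu$ and independent of $\A$. A random variable $R$ with law $\mu$ is a solution of
\begin{equation}\label{eq}
R=_d\sum_iA_iR_i+B
\end{equation}
if the series converges a.s.\ and $S$ has law $\mu$. We allow $B=0$.

Such equations describe invariant laws of particle systems, limits of multiplicative cascades and the output of recursive algorithms; see \cite{DL,Liu,JC1} and the references there.

The tail of $R$ is determined by the convex function
\[
m(s)=\E\sum_i|A_i|^s .
\]
We fix $\al>0$ with $m(\al)=1$ and put
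\[
W=\sum_i|A_i|^\al,\qquad \rho=\E\sum_i|A_i|^\al\log|A_i| .
\]
Finiteness of $\rho$ always means absolute convergence. The weights are called \emph{signed} if $\P[A_i<0]>0$ for some $i$. They are called \emph{nonarithmetic} if there is no $h>0$ such that a.s.\ all nonzero weights satisfy $\log|A_i|\in h\mathbb Z$. The following condition plays the central role:
\begin{equation}\label{L}
\E W\log^+W<\infty .
\end{equation}
Our first result assumes nothing about $B$ or about the moments of $R$.

\begin{theorem}\label{T1}
Suppose that
\begin{itemize}
\item the weights are nonarithmetic and $m(\al)=1$;
\item either $0<\rho<\infty$ and \eqref{L} holds, or $\rho=0$ and $\E W(\log^+W)^2<\infty$.
\end{itemize}
Then for every nonconstant solution $R$ of \eqref{eq} the limit
\[
K=\lim_{t\to\infty}t^\al\P[|R|>t]
\]
exists and $0<K\le\infty$. Moreover:
\begin{itemize}
\item[(a)] If the weights are signed, then $t^\al\P[R>t]$ and $t^\al\P[R<-t]$ both tend to $K/2$.
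\item[(b)] If the weights are nonnegative and $K<\infty$, then the limits $K_\pm=\lim_{t\to\infty}t^\al\P[\pm R>t]$ exist, and $K_\pm>0$ if and only if $\pm R$ is unbounded from above.
\end{itemize}
\end{theorem}

\begin{rem}
The case $\rho=0$, $\al=1$, $B=0$ covers the limit $R$ of the derivative martingale of a branching random walk under the A\"\i d\'ekon--Chen conditions. There $\E[R;R\le t]\sim\log t$ by \cite{BIM}, which is compatible only with $K=1$. So in the nonarithmetic case $\P[R>t]\sim1/t$, with no further moment assumption.
\end{rem}

In the next three statements we assume that
\begin{equation}\label{H}
\text{the weights are nonarithmetic},\quad m(\al)=1,\quad\rho<\infty,\quad m(\be)<1\text{ for some }\be\in(0,\al).
\end{equation}
By convexity $\rho>0$ and $m<1$ on $[\be,\al)$. If $\al>1$, we choose $\be\ge1$. Put
\[
B_*=B\quad\text{if }\al\le1,\qquad B_*=B+\sum_iA_i\E R-\E R\quad\text{if }\al>1,
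\]
and consider the moment condition
\begin{equation}\label{M}
\E|R|^\be<\infty\qquad\text{and}\qquad\E\Big(B_*^2+\sum_iA_i^2\Big)^{\al/2}<\infty .
\end{equation}
Its first half ensures that $B_*$ is well defined (see Section~\ref{S4}). For $\al\le2$ the second half just says that $\E|B_*|^\al<\infty$.

\begin{theorem}\label{T2}
Assume \eqref{H}, and if $\al\le2$ assume also \eqref{L}. For a nonconstant solution $R$ the following are equivalent:
\begin{itemize}
\item[(i)] $t^\al\P[|R|>t]$ has a positive and finite limit;
\item[(ii)] $t^\al\P[|R|>t]$ is bounded;
\item[(iii)] condition \eqref{M} holds.
\end{itemize}
The implication {\rm(iii)}$\Rightarrow${\rm(ii)} does not require \eqref{L}.
\end{theorem}

It remains to ask whether \eqref{L} is needed for the lower bound. The answer depends on $\al$.

\begin{theorem}\label{T3}
Assume \eqref{H} and let $R$ be a nonconstant solution satisfying \eqref{M}. If $\al=1$, assume that the weights are signed. Then
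\begin{equation}\label{low}
\liminf_{t\to\infty}t^\al\P[|R|>t]>0
\end{equation}
holds
\begin{itemize}
\item for $\al<2$, if and only if \eqref{L} holds, and otherwise $t^\al\P[|R|>t]\to0$;
\item for $\al=2$, if and only if
\begin{equation}\label{wL}
\sup_{t>1}\ \log t\cdot\E[W;W>t]<\infty;
\end{equation}
\item for $\al>2$, always.
\end{itemize}
For signed weights $|R|$ may be replaced in \eqref{low} by $R$ or by $-R$.
\end{theorem}

\begin{cor}\label{C}
In the setting of Theorem~\ref{T3}, let $\al<2$ and $A_i=A_i'\one_{\{i\le N\}}$, where the $A_i'$ are i.i.d.\ and independent of $N$. Then $K=\lim_{t\to\infty}t^\al\P[|R|>t]$ exists and is finite, and $K>0$ if and only if $\E N\log^+N<\infty$.
\end{cor}

Our starting point is the theorem of Buraczewski, Damek and Zienkiewicz \cite{BDZ}. They proved that $\liminf t^\al\P[\pm R>t]>0$ for a fixed number of i.i.d.\ weights taking both signs, with $m(\al+\eps)<\infty$ and under moment assumptions on $B$ and $R$. This is contained in Theorem~\ref{T1}. Corollary~\ref{C} shows that their statement becomes false for a random number of summands with finite mean, even if the weights and $B$ are bounded. Indeed, when $\al<2$ and $B$ is an independent symmetric sign, the series \eqref{series} below is a nonconstant solution satisfying \eqref{M}.

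For one summand the power tail is due to Kesten \cite{K} and Goldie \cite{Go}, and the criterion in Theorem~\ref{T1}(b) to Guivarc'h and Le Page \cite{GL1}; see also \cite{BD}. The homogeneous equation with nonnegative weights was treated in \cite{Gu,Liu}. For real weights Jelenkovi\'c and Olvera-Cravioto \cite{JC1} obtained a limit $K\in[0,\infty)$. Their hypotheses include $\E|B|^\al<\infty$ and
\begin{equation}\label{JO}
\E\Big(\sum_i|A_i|^s\Big)^{\al/s}<\infty\quad\text{for some }s\in(0,\al),\text{ with }s=1\text{ if }\al>1 .
\end{equation}
In \cite{JC2} they showed that $K>0$ if, in addition, $B$ is not a function of the weights. Alsmeyer, Damek and Mentemeier \cite{ADM} proved positivity under assumptions on moments of order greater than $\al$. These are the most general results we know, and \eqref{JO} implies \eqref{L} by \eqref{suff} below. A condition of type \eqref{L} appears in the study of maxima on trees in \cite{BCOP}, where positivity is still derived from \eqref{JO}. The critical case $\rho=0$ was treated in \cite{BK} for nonnegative $A_i$ and $B$, $\al<1$, and under higher moment assumptions.

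Some cases remain open. We give no criterion for $K<\infty$ when $\rho=0$. For $\al\le2$ we do not describe the tail when \eqref{L} and \eqref{M} both fail, and for $\al=2$ we do not claim that the limit exists when \eqref{L} fails. For $\al=1$ and nonnegative weights we find the exact condition only when $B\ge0$; it is then \eqref{wL} (Proposition~\ref{P1}).

The positivity proofs in \cite{BDZ}, \cite{ADM} and \cite{JC2} use large deviations, holomorphic continuation and symmetrization, respectively. Ours rests on an inequality for concentration functions (Lemma~\ref{conc}), which eliminates $B$ and loses nothing to first order, so that it can be iterated. Section~\ref{S2} deals with the random walk along which we iterate. The three theorems are proved in Sections~\ref{S3}--\ref{S5}, and Section~\ref{S6} extends the lower bound to matrices. An upper bound for nonnegative solutions is proved in the Appendix.

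\section{Random walk generated by the weights}\label{S2}

In this section the weights are nonarithmetic, $m(\al)=1$ and $0\le\rho<\infty$. Put $\kappa=1$ if $\rho>0$ and $\kappa=2$ if $\rho=0$. The letters $c,C$ denote positive constants that may change from line to line.

For fixed $\eps>0$ and all $w,y\ge0$ we have
\begin{gather}
\sum_{j\ge0}(1+j)^{\kappa-1}(1\wedge e^{-\eps j}y)\le C(1+\log^+y)^\kappa,\label{sum}\\
w(\log^+y)^k\le Cw(\log^+w)^k+Cy^\eps,\qquad k=1,2.\label{young}
\end{gather}
For \eqref{young}, consider the cases $y^{\eps/2}\le w$ and $y^{\eps/2}>w$. As a consequence,
\begin{equation}\label{suff}
\E\Big(\sum_i|A_i|^s\Big)^{1+\eps}<\infty\ \text{ for some }s\in(0,\al),\ \eps>0\quad\Longrightarrow\quad\eqref{L}.
\end{equation}
To see this, take $y=\sum_j|A_j|^s$, $w=|A_i|^{\al-s}$ and $k=1$ in \eqref{young}, multiply by $|A_i|^s$, sum over $i$ and use $W\le y^{\al/s}$.

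We use the standard change of measure (see, e.g., \cite{DL,Ly}). Let $(\hA_n,\hW_n)$, $n\ge1$, be independent copies of a pair with law
\[
\E f(\hA,\hW)=\E\sum_i|A_i|^\al f(A_i,W),
\]
independent of everything else, and let $\hP_n=\hA_1\cdots\hA_n$. Then $\E\log|\hA|=\rho$ and $|\hA|^\al\le\hW$. The walk $\hP_n$ lives on the multiplicative group $\G$, where $\G=\R\setminus\{0\}$ for signed weights and $\G=(0,\infty)$ otherwise. For $0<|u|\le1$ define
\[
\tau=\tau(u)=\inf\{n:|u\hP_n|>1\},\qquad Z_u=\sum_{n=0}^{\tau-1}|u\hP_n|^\al\,\hW_{n+1}.
\]
Note that $\tau<\infty$ a.s.\ and $|u\hP_\tau|^\al\le Z_u$. Put $I_j=(e^{-j-1},e^{-j}]$.

\begin{lem}\label{green}
For $0<|u|\le1$ and $j\ge0$,
\begin{equation}\label{G}
\E\,\#\{n<\tau:|u\hP_n|\in I_j\}\le C(1+j)^{\kappa-1}.
\end{equation}
If $\E(\log^+|\hA|)^\kappa<\infty$, the variables $|u\hP_\tau|$, $0<|u|\le1$, form a tight family. If $\E(\log^+\hW)^\kappa<\infty$, so do the $Z_u$.
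\end{lem}

\begin{proof}
If $\rho>0$, the walk $\log|\hP_n|$ is transient, so its expected number of visits to an interval of length one is uniformly bounded. Let $\rho=0$, $x=-\log|u|$ and $J=(x-j-1,x-j]$. Split the path up to time $n$ at its first maximum and use duality \cite[XII.2]{F}. The left side of \eqref{G} becomes
\[
\int_{[0,x]}U^-(J-y)\,U^+(dy),
\]
where $U^+$ and $U^-$ are the renewal measures of the strict ascending and the weak descending ladder heights. Both are uniformly bounded on intervals of length one, and only $y>x-j-1$ contributes. This gives \eqref{G}.

Let $Y_n=|\hA_n|^\al$ or $Y_n=\hW_n$. Since $Y_{n+1}$ is independent of the first $n$ steps, \eqref{G} yields
\[
\P\Big[\sum_{n<\tau}|u\hP_n|^\al Y_{n+1}>M\Big]\le\E\sum_{n<\tau}1\wedge\frac{|u\hP_n|^\al Y_{n+1}}M\le C\sum_{j\ge0}(1+j)^{\kappa-1}\E\Big[1\wedge\frac{e^{-\al j}Y_1}M\Big].
\]
By \eqref{sum} and dominated convergence the right side tends to $0$ as $M\to\infty$. Both tightness assertions follow.
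\end{proof}

Condition \eqref{L} enters here much as it does in Lyons' proof of Biggins' theorem \cite{Ly}.

Call $g:\G\to\R$ \emph{regular} if it is bounded and $\sup_u|g(\lambda u)-g(u)|\to0$ as $\lambda\to1$. Call $\eps:(0,1]\to[0,\infty)$ \emph{admissible} if $\sum_j(1+j)^{\kappa-1}\sup_{I_j}\eps<\infty$. The next proposition takes the place of the implicit renewal theorems of \cite{Go,JC1} and needs only a one-sided estimate. The use of the Arzel\`a--Ascoli theorem follows \cite{DL}.

\begin{prop}\label{ren}
Suppose that $\E(\log^+|\hA|)^\kappa<\infty$, $g$ is regular, $\eps$ is admissible and
\[
g(u)\ge\E g(u\hA)-\eps(|u|),\qquad u\in\G,\ |u|\le1 .
\]
Then $g(u)$ has a limit as $u\to0$ in $\G$.
\end{prop}

\begin{proof}
Let $\ell=\liminf_{u\to0}g(u)$ and take any $u_n\to0$. Along a subsequence $g(u_n\,\cdot)$ converges locally uniformly to a bounded continuous function $h\ge\ell$ with $h(u)\ge\E h(u\hA)$. It suffices to show that $1$ belongs to the closed set $\mathcal M=\{h=\ell\}$. If $\Gamma\subset\G$ is the semigroup generated by the support of $\hA$, then clearly $\mathcal M\Gamma\subset\mathcal M$.

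We claim that $\mathcal M$ contains points arbitrarily close to $0$. Fix $\delta>0$. Choose integers $k_n$ with $\delta/e<e^{-k_n}/|u_n|\le\delta$, and points $v_n$ with $|v_n|\le e^{-k_n}$ and $g(v_n)\to\ell$. Let $\xi_n$ be the first term of the sequence $(v_n\hP_l)_{l\ge0}$ whose modulus exceeds $e^{-k_n}$. By optional stopping and \eqref{G},
\[
\E g(\xi_n)\le g(v_n)+C\sum_{j\ge k_n}(1+j)^{\kappa-1}\sup_{I_j}\eps=\ell+o(1).
\]
By Lemma~\ref{green} the laws of $\xi_n/u_n$ are tight in $\G$, and any limit point $\nu$ gives mass at least $1/2$ to $\{|u|\le M\delta\}$, with $M$ independent of $\delta$. Since $\int h\,d\nu\le\ell$, the measure $\nu$ is carried by $\mathcal M$. This proves the claim.

The additive semigroup $\{\log\gamma^2:\gamma\in\Gamma\}$ is nonarithmetic and contains a positive number, so it is asymptotically dense at $+\infty$ \cite[V.4a]{F}. In the signed case $\Gamma$ also has a negative element. Hence, given $\eta>0$, for every sufficiently small $z\in\G$ there is $\gamma\in\Gamma$ with $|z\gamma-1|<\eta$. Taking $z\in\mathcal M$ we conclude that $1\in\mathcal M$.
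\end{proof}

We also record that for every bounded measurable $g$ on $(0,\infty)$ a change of variables gives
\begin{equation}\label{tel}
\Big|\int_\delta^1\big(g(u)-\E g(u|\hA|)\big)\frac{du}u\Big|\le2\|g\|_\infty\,\E\big|\log|\hA|\big|,\qquad0<\delta<1 .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

For $L\ge1$ and a random variable $X$ put
\[
Q_L(X)=\inf_{a\in\R}\big(\P[X<a]+L\,\P[X>a+1]\big)\in[0,1].
\]
Thus $1-Q_1$ is L\'evy's concentration function at length one. The function $u\mapsto Q_L(uX)$ is nondecreasing on $(0,\infty)$, and $Q_1(-X)=Q_1(X)$. The Kolmogorov--Rogozin inequality \cite{Ro} is useful when $\sum_iQ_1(X_i)$ is large. We need a bound that is sharp when this sum is small.

\begin{lem}\label{conc}
Let $\Phi(\lambda)=\lambda/(1+8\lambda)$ and $\Phi(\infty)=1/8$. If the $X_i$ are independent and $\sum_iX_i$ converges a.s., then
\[
Q_L\Big(\sum_iX_i\Big)\ge\Phi\Big(\sum_iQ_L(X_i)\Big).
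\]
\end{lem}

\begin{proof}
Adding an independent summand does not decrease $Q_L$, so we may assume that the sum is finite. Put $\lambda=\sum_iQ_L(X_i)$, $p_i=Q_L(X_i)/(1+4\lambda)$ and $p=\sum_ip_i\le1/4$. Represent the $X_i$ as nondecreasing functions of independent uniform variables $U_i$ on $(0,1)$, and let $E_i=\{U_i\notin[p_i,1-p_i]\}$. Write $h_a=\one_{(-\infty,a)}+L\one_{(a+1,\infty)}$. For every $a$,
\[
\E[h_a(X_i);E_i]\ge p_i\wedge\P[X_i<a]+L\big(p_i\wedge\P[X_i>a+1]\big)\ge p_i .
\]
Indeed, either one of the minima equals $p_i$, or the middle expression is at least $Q_L(X_i)$. The events $E_i\setminus\bigcup_{j\ne i}E_j$ are disjoint. On the $i$th of them we condition on $(U_j)_{j\ne i}$ and use the last bound with a shifted $a$. This gives
\[
\E h_a\Big(\sum_jX_j\Big)\ge\sum_ip_i(1-2p)=\frac{\lambda(1+2\lambda)}{(1+4\lambda)^2}\ge\frac\lambda{1+8\lambda}.\qedhere
\]
\end{proof}

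\begin{prop}\label{prop}
In the setting of Section~\ref{S2}, let $R$ be a solution. Let $L\ge1$, with $L=1$ if the weights are signed, and let $0\le p\le Q_L(R)$. Then
\[
Q_L(uR)\ge p\,u^\al\,\E\big[|u\hP_\tau|^{-\al}e^{-8pZ_u}\big],\qquad0<u\le1 .
\]
\end{prop}

\begin{proof}
For $u\in\G$ put $q(u)=Q_L(uR)$ and $g(u)=p\wedge(|u|^{-\al}q(u))$. Since $Q_L$ is translation invariant, Lemma~\ref{conc} applied conditionally on $\A$ gives
\[
q(u)\ge\E\,\Phi\Big(\sum_iq(uA_i)\Big).
\]
The variable $\Lambda=\sum_i|uA_i|^\al g(uA_i)$ is bounded both by $\sum_iq(uA_i)$ and by $p|u|^\al W$. As $\Phi$ is increasing and $\Phi(\lambda)\ge\lambda e^{-8\lambda}$, we get
\[
|u|^{-\al}q(u)\ge|u|^{-\al}\E\big[\Lambda e^{-8p|u|^\al W}\big]=\E\big[g(u\hA)e^{-8p|u|^\al\hW}\big].
\]
The right side is at most $p$, so the left side may be replaced by $g(u)$. Therefore
\[
g(u\hP_n)\exp\Big(-8p\sum_{k<n}|u\hP_k|^\al\hW_{k+1}\Big)
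\]
is a nonnegative supermartingale. Stop it at $\tau$ and note that $g(v)\ge p|v|^{-\al}$ for $|v|>1$.
\end{proof}

From now on in this section the hypotheses of Theorem~\ref{T1} hold. The variable $R/s$ solves \eqref{eq} with $B/s$ in place of $B$. Applying the proposition to it with $u=s/t$, we obtain
\begin{equation}\label{mono}
t^\al Q_L(R/t)\ge c_0\,s^\al Q_L(R/s),\qquad t\ge s>0 .
\end{equation}
Here $c_0=\inf_u\E[Z_u^{-1}e^{-8Z_u}]$ is positive by Lemma~\ref{green} and does not depend on $L$.

Call $f:\R\to[0,1]$ a \emph{test function} if it is Lipschitz, vanishes on $[-1,1]$ and is constant on each of $(-\infty,-2]$ and $[2,\infty)$. For such $f$ put
\[
g(u)=|u|^{-\al}\E f(uR),\qquad D(u)=|u|^{-\al}\,\E\Big[f(uS)-\sum_if(uA_iR_i)\,\Big|\,\A\Big].
\]

\begin{lem}\label{defect}
Suppose that $\P[|R|>t]\le C_0t^{-\al}$ for all $t>0$. Then $g$ is regular, $\E D(u)=g(u)-\E g(u\hA)$, and $\E[D(u)^-]\le\eps(|u|)$ for $|u|\le1$ with an admissible $\eps$.
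\end{lem}

\begin{proof}
We have $0\le g\le C_0$, and $|f(\lambda x)-f(x)|\le C(\lambda-1)\one_{\{|x|>1/2\}}$ for $1\le\lambda\le2$. So $g$ is regular. The formula for $\E D(u)$ follows from the definition of $\hA$.

Let $z_i=uA_iR_i$. By considering whether none, one or several of the $|z_i|$ exceed $1$, we see that
\[
\sum_if(z_i)-f(uS)\le\sum_i\one_{\{|z_i|>1\}}\Big(C(1\wedge|uS-z_i|)+\one_{\{|z_j|>1\text{ for some }j\ne i\}}\Big).
\]
Given $\A$, the $i$th bracket is independent of $z_i$, and $\P[|z_i|>1\mid\A]\le C_0|uA_i|^\al$. We first factorize the conditional expectation and then use $|uS-z_i|\le|uS|+|z_i|$. This gives $\E[D(u)^-]\le\eps(|u|)$ with the nondecreasing function
\[
\eps(x)=C\Big(\E\big[W(1\wedge x|S|)\big]+\E\big[1\wedge x|\hA R|\big]+\E\big[W(1\wedge x^\al W)\big]\Big).
\]
By \eqref{sum}, $\eps$ is admissible provided that $W(\log^+|S|)^\kappa$, $(\log^+|\hA R|)^\kappa$ and $W(\log^+W)^\kappa$ are integrable. The last is integrable by assumption, the second because $|\hA|^\al\le\hW$, and the first by \eqref{young}, since $\E|S|^{\al/2}=\E|R|^{\al/2}<\infty$.
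\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
An interval of length $s$ cannot meet both $[-s,s]$ and $\{|x|>2s\}$. Hence
\begin{equation}\label{Qtail}
\P[|R|>2s]\wedge\P[|R|\le s]\le Q_1(R/s)\le\P[|R|>s/2].
\end{equation}
As $R$ is nonconstant, $Q_1(R/s)>0$ for small $s$. So \eqref{mono} and \eqref{Qtail} show that
\[
\liminf_{t\to\infty}t^\al\P[|R|>t]>0,\qquad\liminf_{t\to\infty}t^\al\P[|R|>t]\ge4^{-\al}c_0\limsup_{t\to\infty}t^\al\P[|R|>t].
\]
Thus $t^\al\P[|R|>t]$ either tends to infinity or is bounded.

Suppose that it is bounded. By Lemma~\ref{defect} and Proposition~\ref{ren}, $|u|^{-\al}\E f(uR)$ converges as $u\to0$ in $\G$, for every test function $f$. Taking $\one_{(1+\eta,\infty)}\le f\le\one_{(1,\infty)}$ and letting $\eta\downarrow0$, we find that $|u|^{-\al}\P[uR>1]$ converges as $u\to0$ in $\G$. The same applies to $-R$. So $K_+$ and $K_-$ exist, $K=K_++K_->0$, and $K_+=K_-$ in the signed case.

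To prove (a) when $K=\infty$, choose $i$, $\delta\in(0,1)$ and $M$ such that the event $\{A_i<-\delta,\ |S-A_iR_i|\le M\}$ has probability $c>0$. This event is independent of $R_i$, so $\P[\pm R>t]\ge c\,\P[\mp R>(t+M)/\delta]$. Consequently
\begin{equation}\label{signs}
\P[\pm R>t]\ge\tfrac c2\,\P\big[|R|>(t+M)/\delta\big],
\end{equation}
and (a) follows. Note that \eqref{signs} uses only that the weights are signed.

It remains to prove the criterion in (b). By symmetry we consider $K_+$, and only sufficiency needs proof. Let $R$ be unbounded from above and fix $s>0$. Choose $y$ with $\P[R<y]\ge1/2$ and then $L\ge1$ with $L\P[R>y+s]\ge1/2$. Then $Q_L(R/s)\ge1/2$. Since $Q_L(R/t)\le\P[R<-t/2]+L\P[R>t/2]$, \eqref{mono} gives
\[
2^\al(K_-+LK_+)\ge c_0s^\al/2 .
\]
If $K_+$ were zero, this would fail for large $s$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section and the next we assume \eqref{H}, and $R$ is a nonconstant solution with $\E|R|^\be<\infty$. This moment is finite under each of (i)--(iii). We write
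\[
\phi(u)=\E e^{\mathrm iuR},\qquad H=\sum_i|A_i|^\al\big(1+\big|\log|A_i|\big|\big),
\]
so that $\E H<\infty$. We shall use the von Bahr--Esseen inequality \cite{BE}: $\E|\sum_kX_k|^s\le2\sum_k\E|X_k|^s$ for martingale differences $X_k$ and $1\le s\le2$. For $s\le1$ it holds for arbitrary $X_k$.

Let $\al>1$. Then $\sum_i|A_i|^{\be\wedge2}<\infty$ a.s.; for $\be>2$ this follows from the three series theorem applied to the symmetrization of $\sum_iA_iR_i$. Hence, given $\A$, the series $\sum_iA_i(R_i-\E R)$ converges a.s.\ and in $L^1$. It follows that $B_*$ is well defined and equals $\E[S\mid\A]-\E R$, and that $R-\E R$ solves \eqref{eq} with $B_*$ in place of $B$. Our assertions about tails are not affected by a shift. So \emph{for $\al>1$ we assume that $\E R=0$, $B=B_*$ and $\E B=0$.}

We reduce the upper bound to the following statement, which is proved in the Appendix.

\begin{prop}\label{pos}
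Let $A_i,B\ge0$ and $0<\be<\al$. Suppose that $m(\be)<1=m(\al)$, $\rho<\infty$ and $\E(B+\sum_iA_i)^\al<\infty$. Then every solution $R\ge0$ with $\E R^\be<\infty$ satisfies $\P[R>t]\le Ct^{-\al}$.
\end{prop}

\begin{lem}\label{comp}
Assume \eqref{M}. Put $r=1$ if $\al\le1$ and $r=2$ if $\al>1$. There is a solution $V\ge0$ of
\begin{equation}\label{V}
V=_d\sum_i|A_i|^rV_i+|B|^r
\end{equation}
such that $t^\al\P[V>t^r]$ and $t^\al\P[|R|>t]$ are both bounded. If the first of these functions tends to $0$ as $t\to\infty$, so does the second. If $\al=2$, their lower limits are both positive or both zero.
\end{lem}

\begin{proof}
Equation \eqref{V} has exponents $\be/r$ and $\al/r$, and the same $W$. By \eqref{M} and Proposition~\ref{pos}, $t^\al\P[V>t^r]$ is bounded for every solution $V\ge0$ with $\E V^{\be/r}<\infty$.

Attach independent copies $(B_v,A_{v1},A_{v2},\ldots)$ of $\A$ and $R_v$ of $R$ to the finite words $v$ over the positive integers. Put $\Pi_\emptyset=1$ and $\Pi_{vi}=\Pi_vA_{vi}$, and enumerate the words so that each comes after its prefixes. For $\al>1$ the variables $\Pi_vB_v$ are then martingale differences.

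Suppose first that $\be\le2$. Iterating \eqref{eq} gives
\begin{equation}\label{iter}
R=_d\sum_{|v|<n}\Pi_vB_v+\sum_{|v|=n}\Pi_vR_v .
\end{equation}
By the von Bahr--Esseen inequality all the series converge unconditionally in $L^\be$, and the $\be$th absolute moment of the last sum is at most $2m(\be)^n\E|R|^\be$. So we may take
\begin{equation}\label{series}
R=\sum_v\Pi_vB_v .
\end{equation}
Let $V=\sum_v|\Pi_vB_v|^r$. It solves \eqref{V}, and $\E V^{\be/r}\le\E|B|^\be/(1-m(\be))$. For $\al\le1$ we have $|R|\le V$ and we are done.

For $\al>1$ fix $p\in(1,\al\wedge2)$ and let $\Psi=\psi^p$, where $\psi(x)=x^\al$ on $[0,1]$ and $\psi(x)=1+\al(x-1)$ for $x\ge1$. The function $\Psi$ is convex and $\Psi(2x)\le C\Psi(x)$. By the Burkholder--Davis--Gundy inequality \cite{BDG}, the $\Psi$-moments of the maximal function and of the square function of a martingale are comparable, with constants depending only on $\Psi$. As $\psi$ is convex, Doob's $L^p$ inequality allows us to replace the maximal function by the $L^1$ limit. Thus
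\begin{equation}\label{bdg}
c\,\E\Psi(\sqrt V/t)\le\E\Psi(|R|/t)\le C\,\E\Psi(\sqrt V/t),\qquad t>0 .
\end{equation}
For any $X\ge0$,
\[
t^\al\P[X>t]\le t^\al\E\Psi(X/t)=\int_0^\infty(tx)^\al\P[X>tx]\,x^{-\al}\Psi'(x)\,dx,
\]
and $x^{-\al}\Psi'(x)$ is integrable. So $t^\al\P[X>t]$ is bounded, or tends to $0$, if and only if $t^\al\E\Psi(X/t)$ has the same property. If both are bounded, then for small $\delta$ the integral outside $[\delta,1/\delta]$ is uniformly small, while the rest is at most $\Psi(1/\delta)t^\al\P[X>\delta t]$. Hence their lower limits are positive simultaneously. Together with \eqref{bdg} this proves the lemma for $\be\le2$.

Let now $\be>2$ and $\sigma^2=\E R^2$. Then $\sigma^2=m(2)\sigma^2+\E B^2$. If $m(2)<1$, we may replace $\be$ by $2$. Otherwise $m(2)=1$ and $B=0$. In this case put $V=\sigma^2\lim_n\sum_{|v|=n}\Pi_v^2$, the limit of a nonnegative martingale. Fatou's lemma gives $V\ge\sum_iA_i^2V_i$, where $V_i$ is the corresponding limit for the $i$th subtree. The two sides have the same finite mean, so $V$ solves \eqref{V}.

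Identity \eqref{iter} now holds with convergence in $L^2$, and the square function of its right side is $\sqrt{V^{(n)}}$, where $V^{(n)}=\sum_{|v|=n}\Pi_v^2R_v^2$. For $s=2\wedge(\be/2)$ we have
\[
\E\Big|V^{(n)}-\sigma^2\sum_{|v|=n}\Pi_v^2\Big|^s\le Cm(2s)^n\to0,
\]
so $V^{(n)}\to V$ in probability. By the martingale inequalities used above, $\E(V^{(n)})^{\be/2}\le C\E|R|^\be$ and $\E\Psi(|R|/t)\le C\E\Psi(\sqrt{V^{(n)}}/t)$. Since $\Psi(x)\le Cx^p$ with $p<2$, we can let $n\to\infty$. We get $\E V^{\be/2}<\infty$ and the upper bound in \eqref{bdg}, which is all that is needed for $\al>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemma~\ref{comp} gives (iii)$\Rightarrow$(ii), and (i)$\Rightarrow$(ii) is obvious. Assume (ii), say $\P[|R|>t]\le C_0t^{-\al}$. For a constant $\eta\in(0,1)$ consider the conditional quantile
\[
Y=\inf\{y\ge0:\P[|S|>y\mid\A]\le\eta\}.
\]
By Markov's inequality $\P[Y>y]\le C_0y^{-\al}/\eta$. For $\al\le2$ we take $\eta=1/2$.

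For $\al>2$ put $\Sigma=\E[S^2\mid\A]=B^2+\E R^2\sum_iA_i^2$ and fix $s\in(2,\al)$. The Marcinkiewicz--Zygmund and Minkowski inequalities give $\E[|S|^s\mid\A]\le C\Sigma^{s/2}$. By the Paley--Zygmund inequality we can therefore choose $\eta$ so that
\begin{equation}\label{PZ}
Y^2\ge\Sigma/2 .
\end{equation}
In particular $\sum_iA_i^2$ has a moment of order greater than one, and \eqref{L} holds by \eqref{suff}.

So \eqref{L} holds for every $\al$, and (i) follows from Theorem~\ref{T1}. To prove (iii), we first show that $\E Y^\al<\infty$. Apply Lemma~\ref{defect} with an even test function equal to $1$ outside $(-2,2)$. Together with \eqref{tel} it gives $\int_0^1\E[D(u)^+]\,du/u<\infty$. On the event $\{Y>2/u\}$ we have $D(u)\ge\eta u^{-\al}-C_0W$. Hence
\[
\eta\int_0^1u^{-\al}\P[Y>2/u]\frac{du}u\le\int_0^1\E[D(u)^+]\frac{du}u+C_0\E W\log^+Y .
\]
The last term is finite by \eqref{young}, so $\E Y^\al<\infty$. For $\al>2$, (iii) now follows from \eqref{PZ}.

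Let $\al\le2$. We bound $|1-\phi(u)|$ by $\E[2\wedge|uR|]$ if $\al\le1$, and by $2\E[|uR|\wedge|uR|^2]$ if $\al>1$. In both cases the tail bound gives
\[
|1-\phi(u)|\le C|u|^\al\big(1+\log^+(1/|u|)\big).
\]
On the event $\{|B|>2Y+4\}$ the truncation inequality for characteristic functions yields
\[
\frac12\le\P\Big[\Big|\sum_iA_iR_i\Big|>\frac{|B|}2\,\Big|\,\A\Big]\le2\sup_{|u|\le4/|B|}\sum_i|1-\phi(uA_i)|\le\frac{C(H+W\log|B|)}{|B|^\al}.
\]
By \eqref{young} with $\eps=\al/2$, on this event $|B|^\al\le C(1+H+W\log^+W)$. Thus $\E|B|^\al<\infty$. Since $(\sum_iA_i^2)^{\al/2}\le W$, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

The first lemma shows how the failure of \eqref{L} forces the constant to vanish.

\begin{lem}\label{kill}
Suppose that \eqref{L} fails. Let $F\ge0$ be such that $g(u)=u^{-\al}F(u)$ is regular on $(0,\infty)$ and
\begin{equation}\label{sub}
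F(u)\le\E\Big[2\wedge\sum_iF(u|A_i|)\Big]+C\,\E\big[1\wedge(uY)^\theta\big],\qquad0<u\le1,
\end{equation}
where $\theta>\al$, $Y\ge0$ and $\E Y^\al<\infty$. Then $g(u)\to0$ as $u\to0$.
\end{lem}

\begin{proof}
Inequality \eqref{sub} reads $g(u)\le\E g(u|\hA|)-k(u)+\eps(u)$, where
\[
k(u)=u^{-\al}\E\Big(\sum_iF(u|A_i|)-2\Big)^+,\qquad\eps(u)=Cu^{-\al}\E\big[1\wedge(uY)^\theta\big].
\]
The function $\eps$ is admissible because $\sum_je^{\al j}(1\wedge(e^{-j}Y)^\theta)\le CY^\al$. By Proposition~\ref{ren}, applied to $-g$ and the weights $|A_i|$, the function $g$ has a limit at $0$. By \eqref{tel}, $\int_0^1k(u)\,du/u<\infty$.

Suppose that the limit is positive. Then $F(v)\ge cv^\al$ for $v\le v_0$, so
\[
k(u)\ge\E(cW-2u^{-\al})^+-c\,\P[u|\hA|>v_0].
\]
The last term is integrable on $(0,1)$ with respect to $du/u$. The integral of the first is at least $\frac c{2\al}\E W\log^+(cW/4)=\infty$, a contradiction.
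\end{proof}

For $\al=1$ we work with characteristic functions. Put $w_0=1-e^{\mathrm iuB}$, $w_j=1-\phi(uA_j)$ for $j\ge1$, and $\omega=\sum_{j\ge0}|w_j|$. Since $|1-w_j|\le1$, we have
\begin{equation}\label{prod}
\phi(u)=\E\prod_{j\ge0}(1-w_j),\qquad\Big|1-\prod_{j\ge0}(1-w_j)-\sum_{j\ge0}w_j\Big|\le(2\omega)\wedge\omega^2 .
\end{equation}

\begin{lem}\label{one}
Let $\al=1$, let the weights be signed and assume \eqref{M}. Then $|1-\phi(u)|\le C|u|$ for all $u$.
\end{lem}

\begin{proof}
By Lemma~\ref{comp}, $\P[|R|>t]\le C/t$. This gives $1-\operatorname{Re}\phi(u)\le C|u|$. It also shows that the even function $J(u)=\operatorname{Im}\phi(u)/u$ differs from $\E[R;|uR|\le1]$ by a bounded amount, and hence that
\begin{equation}\label{J}
|J(u)-J(v)|\le C\big(1+\big|\log|u/v|\big|\big).
\end{equation}
Suppose that $|J(u)|\to\infty$ along a sequence of positive $u$. Along it $u\to0$, so $uJ(u)\to0$, and \eqref{J} gives $\omega\le Cu|J(u)|(|B|+H)$. By dominated convergence $\E[(2\omega)\wedge\omega^2]=o(u|J(u)|)$. Taking imaginary parts in \eqref{prod} and using \eqref{J} again, we get
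\[
J(u)=\frac{\E\sin(uB)}u+\E\sum_jA_jJ(uA_j)+o(|J(u)|)=J(u)\,\E\sum_jA_j+o(|J(u)|).
\]
This is impossible, because $\E\sum_jA_j<\E\sum_j|A_j|=1$. So $J$ is bounded.
\end{proof}

The next proposition concerns a separate, nonnegative equation. It will be applied to \eqref{V} when $\al=2$.

\begin{prop}\label{P1}
In the setting of Proposition~\ref{pos}, let the weights be nonarithmetic, $\al=1$ and $\E B>0$. Then $\liminf_{t\to\infty}t\,\P[R>t]>0$ if and only if \eqref{wL} holds.
\end{prop}

\begin{proof}
Put
\[
G(x)=e^x\,\E\big[1-\exp(-e^{-x}R)\big]=\int_0^\infty\exp(-se^{-x})\,\P[R>s]\,ds .
\]
Since $\P[R>s]\le C/s$, we have $0\le G'\le C$ and
\begin{equation}\label{Gint}
G(\log t)=\int_1^t\P[R>s]\,ds+O(1),\qquad t\ge1 .
\end{equation}
Let $\zeta_x=B+\sum_iA_iG(x-\log A_i)$. Then $|\zeta_x-WG(x)|\le B+CH$, and the function
\[
\Delta(x)=\E\zeta_x-G(x)=\E B+\E G(x-\log\hA)-G(x)
\]
is bounded. Taking Laplace transforms in \eqref{eq} gives
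\[
\E\big[1-\exp(-e^{-x}\zeta_x)\big]\le e^{-x}G(x)\le\E\big[1\wedge e^{-x}\zeta_x\big],
\]
and therefore
\begin{equation}\label{Delta}
\E(\zeta_x-e^x)^+\le\Delta(x)\le\E\big[\zeta_x\wedge e^{-x}\zeta_x^2\big].
\end{equation}

If the lower limit is positive, then $G(x)\ge cx$ for large $x$ by \eqref{Gint}. The left inequality in \eqref{Delta} then gives
\[
(cx-1)\,\E[W;W>e^x]\le\E\big(WG(x)-e^x\big)^+\le C,
\]
which is \eqref{wL}.

Conversely, assume \eqref{wL}. In the right inequality of \eqref{Delta} we use $\zeta_x\le2\max(WG(x),B+CH)$. As $x\to\infty$ this gives
\[
\Delta(x)\le4G(x)\E[W;W>e^{x/2}]+4e^{-x/2}G(x)^2+o(1)\le CG(x)/x+o(1).
\]
So $G(x)-\E G(x-\log\hA)\ge\E B-CG(x)/x-o(1)$. Integrate over $[y/2,y]$. As $G$ is nonnegative and nondecreasing, we get
\[
G(y)\,\E\log^+\hA\ge y\,\E B/2-CG(y)-o(y).
\]
Hence $G(y)\ge cy$ for large $y$.

We now turn this averaged bound into a pointwise one. By \eqref{Gint} and the upper bound on the tail, there are $\delta,c_1>0$ such that for every large $t$ some $s\in[t^\delta,t]$ satisfies $\P[R>2s]\ge c_1/s$. By \eqref{Qtail} we may apply Proposition~\ref{prop} to $R/s$ with $p=c_1/s$ and $u=s/t$. This gives
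\begin{equation}\label{last}
t\,\P[R>t/2]\ge c_1\E\big[(u\hP_\tau)^{-1}e^{-8pZ_u}\big].
\end{equation}
Let $n=\lceil2\rho^{-1}\log t\rceil$. By \eqref{wL}, the event $\{\max_{k\le n}\hW_k\le t^{\delta/2}\}$ has probability at least $(1-C/\log t)^n\ge3c_2$, where $c_2>0$ does not depend on $t$. By the law of large numbers $\P[\tau>n]\le\P[\hP_n\le t]\le c_2$ for large $t$. By Lemma~\ref{green}, $\P[u\hP_\tau>M]\le c_2$ for a suitable constant $M$. So with probability at least $c_2$ we have both $u\hP_\tau\le M$ and $pZ_u\le c_1nt^{-\delta/2}\le1$. Thus the right side of \eqref{last} is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The case $\al>2$ is part of Theorem~\ref{T2}. If $\al=2$, then $\E B^2>0$ by \eqref{series}, and the assertion follows from Lemma~\ref{comp} and Proposition~\ref{P1} applied to \eqref{V}. The last sentence of the theorem follows from \eqref{signs}.

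Let $\al<2$. Sufficiency of \eqref{L} is in Theorem~\ref{T1}, so suppose that \eqref{L} fails. If $\al\ne1$, then $\al/r<1$ in Lemma~\ref{comp}. Put $F(u)=\E[1\wedge uV]$. The tail bound for $V$ and the inequalities $F(u)\le F(\lambda u)\le\lambda F(u)$, $\lambda\ge1$, show that $u^{-\al/r}F(u)$ is regular. By subadditivity and Jensen's inequality,
\[
F(u)\le\E\Big[1\wedge\sum_iF(u|A_i|^r)\Big]+\E\big[1\wedge u|B|^r\big].
\]
We apply Lemma~\ref{kill} with the weights $|A_i|^r$, the exponent $\al/r$ and $\theta=1$. It gives $\P[V>t^r]\le F(t^{-r})=o(t^{-\al})$, and Lemma~\ref{comp} transfers this to $R$.

If $\al=1$, put $F(u)=1-\operatorname{Re}\phi(u)$. For $1\le\lambda\le2$ we have
\[
|F(\lambda u)-F(u)|\le2\,\E\big[1\wedge(\lambda-1)u^2R^2\big]\le Cu\sqrt{\lambda-1},
\]
so $F(u)/u$ is regular. By Lemma~\ref{one}, $\omega\le CuY$ with $Y=|B|+W$. Also $\operatorname{Re}w_0\le u^2B^2$. By \eqref{prod},
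\[
\operatorname{Re}\Big(1-\prod_{j\ge0}(1-w_j)\Big)\le2\wedge\Big(\sum_iF(u|A_i|)+C(uY)^2\Big).
\]
So \eqref{sub} holds with $\theta=2$, and $F(u)=o(u)$. The truncation inequality $\P[|R|>2/u]\le2\sup_{0<v\le u}F(v)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We have $\E[W\mid N]=cN$ with $c=1/\E N>0$. By convexity of $x\log^+x$,
\[
\E\big[cN\log^+(cN)\big]\le\E W\log^+W\le c\,\E N\log^+N+\al\,\E\log^+|\hA| .
\]
So \eqref{L} is equivalent to $\E N\log^+N<\infty$, and Theorems~\ref{T2} and~\ref{T3} apply.
\end{proof}

\section{Matrix weights}\label{S6}

Let now the $A_i$ be real $d\times d$ matrices and let $B,R$ take values in $\R^d$. With $\Pi_v$ as in Section~\ref{S4}, put
\[
m(s)=\lim_{n\to\infty}\Big(\E\sum_{|v|=n}\|\Pi_v\|^s\Big)^{1/n},\qquad W=\sum_i\|A_i\|^\al .
\]
Buraczewski and Mentemeier \cite{BM} extended the method of \cite{BDZ} to this setting. Their weights are either conditionally i.i.d., or bounded and fixed in number, and satisfy positivity or proximality assumptions. They remark that they could not avoid this case distinction. Lemma~\ref{conc} gives a lower bound without these restrictions.

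\begin{theorem}
Suppose that
\begin{itemize}
\item no subspace other than $\{0\}$ and $\R^d$ is a.s.\ invariant under all the $A_i$;
\item $\E\sum_i\|A_i\|^\be<\infty$ and $m(\be)<1=m(\al)$ for some $0<\be<\al$;
\item $\E W\log^+W<\infty$.
\end{itemize}
Then every nonconstant solution satisfies
\[
\liminf_{t\to\infty}\ \inf_{|u|=1}t^\al\,\P\big[|\langle u,R\rangle|>t\big]>0 .
\]
If moreover $t^\al\P[|R|>t]$ is bounded and $\langle u,R\rangle$ is unbounded from above for every $u\ne0$, the same holds with $\langle u,R\rangle$ in place of its modulus.
\end{theorem}

\begin{proof}
We construct an eigenfunction in the usual way (cf.\ \cite{K,GL2}). The operator
\[
Tf(x)=\E\sum_i|A_ix|^\al f\big(A_ix/|A_ix|\big)
\]
preserves continuous functions on the unit sphere. We have $T1>0$, since the a.s.\ common kernel of the $A_i$ is a proper invariant subspace. By the Schauder--Tychonoff theorem there are a probability measure $\nu$ and $k>0$ with $\nu T=k\nu$. The function $\chi(u)=\int|\langle u,x\rangle|^\al\nu(dx)$ satisfies $\E\sum_i\chi(A_i^\top u)=k\chi(u)$. Its zero set is a proper subspace invariant under the $A_i^\top$, so it is $\{0\}$. Thus $c|u|^\al\le\chi(u)\le|u|^\al$, and iteration shows that $k=m(\al)=1$.

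Define a Markov chain $(U_n,\hW_n)$ started at $U_0=u\ne0$ by
\[
\E_uf(U_1,\hW_1)=\chi(u)^{-1}\E\sum_i\chi(A_i^\top u)f(A_i^\top u,W).
\]
Uniformly in $u$ and $x>0$,
\[
\E_u[1\wedge x\hW_1]\le C\E[W(1\wedge xW)],\qquad\sum_n\E_u\big(|U_n|/|u|\big)^{\be-\al}\le C\,\E\sum_v\|\Pi_v\|^\be<\infty .
\]
By the second bound $|U_n|\to\infty$, and by the strong Markov property the expected number of visits of $|U_n|$ to $I_j$ is bounded in $u$ and $j$. Define $\tau$ and $Z_u$ with $U_n$ in place of $u\hP_n$. The proof of Lemma~\ref{green} shows that the $Z_u$ are tight, and again $|U_\tau|^\al\le Z_u$. The proof of Proposition~\ref{prop} applies to $q(u)=Q_L(\langle u,R\rangle/s)$, $p=\inf_{|u|=1}q(u)$ and $g=p\wedge(q/\chi)$. It gives
\begin{equation}\label{monod}
t^\al\inf_{|u|=1}Q_L\big(\langle u,R\rangle/t\big)\ge c\,s^\al\inf_{|u|=1}Q_L\big(\langle u,R\rangle/s\big),\qquad t\ge s,
\end{equation}
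with $c$ independent of $L$ and $s$.

Resampling $R_i$ in $S$ shows that the linear span of the support of $R_1-R_2$ is a.s.\ invariant under $A_i$, so it is $\R^d$. Choose affinely independent points $x_0,\ldots,x_d$ in the support of $R$, and $s>0$ such that $\max_{j,l}\langle u,x_j-x_l\rangle\ge3s$ for all unit $u$. Then $Q_1(\langle u,R\rangle/s)\ge\min_j\P[|R-x_j|<s]>0$, and \eqref{monod} with \eqref{Qtail} gives the first assertion.

Under the additional hypotheses, compactness gives $\inf_{|u|=1}\P[\langle u,R\rangle>y]>0$ for every $y$. As in the proof of Theorem~\ref{T1}(b), for each $s$ there is then $L$ for which the infimum on the right of \eqref{monod} is at least $1/2$. Hence $C+Lt^\al\P[\langle u,R\rangle>t/2]\ge cs^\al/2$ for all unit $u$ and $t\ge s$, where $C=\sup_tt^\al\P[|R|>t/2]$. It remains to fix $s$ large.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{pos}}
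\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}
Put $z_i=A_iR_i$. For $\be\le s\le\al$ let
\[
G_s(t)=\E(R\wedge t)^s,\qquad d_s=\E\Big(S^s-\sum_iz_i^s\Big)^+ .
\]
The function $x\mapsto x\wedge t^s$ is subadditive, so
\begin{equation}\label{A1}
G_s(t)\le d_s+\E\sum_iA_i^sG_s(t/A_i).
\end{equation}
Since $G_s(t)\le t^{s-\be}\E R^\be$, iteration of \eqref{A1} gives
\[
G_s(t)\le d_s\sum_{k<n}m(s)^k+t^{s-\be}m(\be)^n\E R^\be .
\]
Therefore $\E R^s<\infty$ whenever $\be\le s<\al$ and $d_s<\infty$.

If $s\le1$, then $d_s\le\E B^s<\infty$. Let $s>1$ and suppose that $\E R^b<\infty$, where $b=1\vee(s-1)$. With $S_i=S-z_i$ we have
\begin{align*}
S^s-\sum_iz_i^s&=BS^{s-1}+\sum_iz_i\big((z_i+S_i)^{s-1}-z_i^{s-1}\big)\\
&\le BS^{s-1}+C\sum_i\big(z_iS_i^{s-1}+\one_{\{s>2\}}z_i^{s-1}S_i\big).
\end{align*}
Given $\A$, the variables $z_i$ and $S_i$ are independent, and by Minkowski's inequality the $L^b$ norm of $S$ is at most $C(B+\sum_iA_i)$. Hence $d_s\le C\E(B+\sum_iA_i)^s<\infty$. For $\al>1$ we thus obtain first $\E R<\infty$ and then, by induction, $\E R^s<\infty$ for all $s<\al$. In every case $d_\al<\infty$.

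For $s=\al$, inequality \eqref{A1} says that $G_\al(t/\hP_n)+nd_\al$ is a submartingale. The time $T=\inf\{n:\hP_n\ge2\}$ has finite mean because $\rho>0$. Stopping at $T\wedge n$ and using monotonicity of $G_\al$, we get
\[
G_\al(t)\le d_\al\E T+G_\al(t/2)+\E G_\al(t/\hP_n).
\]
The last term is at most $t^{\al-\be}m(\be)^n\E R^\be$, which tends to $0$. Consequently
\[
(1-2^{-\al})\,t^\al\P[R>t]\le G_\al(t)-G_\al(t/2)\le d_\al\E T.\qedhere
\]
\end{proof}

\end{document}
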